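\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bdy}{\partial}
\newcommand{\dd}{{\sf d}}
\renewcommand{\setminus}{\smallsetminus}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Sharp bounds for covers and the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lifting to an orbifold cover of degree $\dd$ shrinks distance in a
non-sporadic curve complex by a factor of at most $14\dd$. Outside
finitely many types of base surface we find the optimal inequality:
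curves with lifts at distance $n$ are at distance at most $2\dd n-2$.
For closed surfaces of large genus the optimal coefficient is $3/2$
instead of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Rafi and Schleimer~\cite{RS} proved that an orbifold covering
$\Sigma\to S$ induces a quasi-isometric embedding of curve complexes.
Their constant is an unspecified function of $S$ and of the degree
$\dd$. This leaves the following open.

\begin{problem}\label{Prob:Constant}
Find the best constants for this embedding.
\end{problem}

Tang~\cite{Tang} reproved the theorem using hyperbolic
three-manifolds. Aougab, Patel and Taylor~\cite[Theorem~7.1]{APT} made
his argument effective and obtained the best bounds known to us. Their
multiplicative constant has order $|\chi(S)|^{13}\,\dd$ for closed
surfaces and $|\chi(S)|^{38}\,\dd^5$ for punctured ones. They show
that linear growth in $\dd$ cannot be avoided, and they pose a second
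problem~\cite[Question~1]{APT}.

\begin{problem}\label{Prob:Degree}
Given two curves, find the least degree of a cover in which they have
disjoint lifts.
\end{problem}

Hempel~\cite[Lemma~2.3]{Hempel} gave an upper bound for this degree
that is exponential in the distance between the curves.

In this paper we remove all dependence on $S$ and make the dependence
on $\dd$ linear, with or without punctures and orbifold points
(Theorem~\ref{Thm:Cover}). When $S$ is large our inequality is
attained for every degree and every distance in the cover
(Theorem~\ref{Thm:Sharp}). We also answer Problem~\ref{Prob:Degree} up
to an absolute factor, which is at most two when $S$ is large
(Theorem~\ref{Thm:Degree}).

The proofs are combinatorial and do not use the embedding theorem
of~\cite{RS}. A geodesic of length $n$ yields a cover of degree $n$ in
which its endpoints have disjoint lifts. This reduces the first
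problem to the second. For the second we travel from one curve to the
other, discarding one sheet of the cover at a time.

\section{Statements}

Let $S$ be a compact connected orientable two-orbifold. Deleting the
boundary and the orbifold points leaves a surface $S^\circ$ of genus
$g$ with $p$ punctures. Put
\[ N=-\chi(S^\circ)=2g-2+p. \]
As in~\cite{APT}, we always assume that $S$ is \emph{non-sporadic}:
$3g-3+p\ge2$. The vertices of the curve complex $\calC(S)$ are the
isotopy classes of essential non-peripheral simple closed curves in
$S^\circ$; we call these \emph{curves}. Disjoint curves are joined by
edges of length one, and $d_S$ is the resulting distance.

Let $P\colon\Sigma\to S$ be a connected orbifold covering. A
\emph{lift} of a curve $a$ is a component of $P^{-1}(a)$. Geodesic
representatives show that lifts are curves~\cite[Section~2]{RS}, and
also that distinct curves have distinct lifts.

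\begin{theorem}\label{Thm:Cover}
Suppose that $P$ has degree $\dd\ge2$. Let $\alpha,\beta$ be lifts of
distinct curves $a,b$, and put $n=d_\Sigma(\alpha,\beta)$. Then
\[
n\le d_S(a,b)\le
\begin{cases}
14\dd n & \text{for every $S$,}\\
2\dd n-2 & \text{if $N\ge43$,}\\
\lfloor(3\dd n-1)/2\rfloor & \text{if $p=0$ and $g\ge g_0$.}
\end{cases}
\]
Here $g_0$ is an absolute constant.
\end{theorem}

The left inequality holds because disjoint curves have disjoint lifts.
The last two upper bounds are attained.

\begin{theorem}\label{Thm:Sharp}
Fix $\dd\ge2$.
\begin{enumerate}
\item Let $S$ be a surface with $p\ge4$ and $N\ge43$. For every
$n\ge1$ there is a cyclic cover of degree $\dd$, and there are curves
and lifts, with $d_\Sigma(\alpha,\beta)=n$ and $d_S(a,b)=2\dd n-2$.
\item Let $S$ be a closed surface whose genus exceeds an absolute
constant. There is a cover of degree $\dd$, and there are curves and
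lifts, with $d_\Sigma(\alpha,\beta)=1$ and
$d_S(a,b)=\lfloor(3\dd-1)/2\rfloor$.
\end{enumerate}
\end{theorem}

For distinct curves $a,b$ in minimal position, let $\deg(a,b)$ be the
least degree of a connected unbranched cover of $S^\circ$ in which
some lift of $a$ misses some lift of $b$.

\begin{theorem}\label{Thm:Degree}
Suppose that $a$ and $b$ intersect, and put $D=\deg(a,b)$. Then
\[
D\le d_S(a,b)\le
\begin{cases}
14D & \text{for every $S$,}\\
2D-2 & \text{if $N\ge43$,}\\
\lfloor(3D-1)/2\rfloor & \text{if $p=0$ and $g\ge g_0$.}
\end{cases}
\]
\end{theorem}

\begin{remark}
We do not know whether the bound $2\dd n-2$ holds for the finitely many
surfaces $S^\circ$ with $N\le42$. We have not computed $g_0$. For
closed surfaces we claim sharpness only at $n=1$, which suffices to
show that $3/2$ cannot be lowered.
\end{remark}

Until Section~\ref{Sec:QI} we write $S$ for $S^\circ$, and we treat
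punctures as marked points when convenient. A \emph{strand} is a curve
or a simple arc joining two distinct punctures. In distances and
intersection numbers, an arc stands for the curve bounding its regular
neighborhood. Disjoint strands, without a common endpoint, are thus at
distance at most one.

\section{Covers from paths}

The case $n=2$ of the following construction is
Hempel's~\cite[Lemma~2.3]{Hempel}. Gluing sheets by adjacent
transpositions is familiar from the permutation charts of Carter and
Kamada~\cite{CK}.

\begin{proposition}\label{Prop:Unfold}
For distinct curves, $\deg(a,b)\le d_S(a,b)$.
\end{proposition}

\begin{proof}
Let $a=a_0,\dots,a_n=b$ be a geodesic in $\calC(S)$, realized by
hyperbolic geodesics. We may assume $n\ge2$. Suppose that $0<i<n$ and
$a_i$ separates. The curves $a_{i-1}$ and $a_{i+1}$ intersect, so they
lie on the same side of $a_i$. Let $U_i$ be the closure of the other
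side. For all remaining $i$ let $U_i=a_i$. The set $U_i$ is connected,
contains $a_i$ and misses $a_{i+1}$. Hence it misses $U_{i+1}$.

For $0<i<n$ choose a non-separating strand $c_i\subset U_i$. This is
possible because each side of a separating curve has genus or has two
punctures. Take copies $S_1,\dots,S_n$ of $S$. For $0<i<n$ slit $S_i$
and $S_{i+1}$ along $c_i$ and reglue them crosswise. The slits in any
one copy are disjoint, so the result is a cover of degree $n$.

The slit copy $S_1$ is connected. Since $c_{i+1}$, if present, does not
separate, each component of the slit copy $S_{i+1}$ abuts $c_i$ and so
is glued to $S_i$. By induction the cover is connected. The curves
$a\subset S_1$ and $b\subset S_n$ miss the slits and are disjoint
lifts.
\end{proof}

\section{Charts}

In this section and the next two, fix a connected unbranched cover
$P\colon\Sigma\to S$ of degree $D$, a curve $b$ and a lift $\beta$.
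Strands, graphs and boundaries are taken transverse to $b$, with their
vertices off $b$.

An \emph{$m$--system} over $X\subset S$ is a union of components of
$P^{-1}(X)$ meeting each fiber over $X$ in exactly $m$ points. We
compare systems at different points by lifting paths. Since $\Sigma$
is connected, there is no $m$--system over $S$ with $0<m<D$. An
\emph{$m$--label} on $X$ is an $m$--system that contains
$\beta\cap P^{-1}(X)$.

A curve is \emph{$m$--labelled} if it has an $m$--label. A strand has
\emph{type $(m,k)$} if it can be divided, at points off $b$, into at
most $k$ open arcs, each having an $m$--label. These arcs are its
\emph{pieces}. A label on an arc can be enlarged, so type $(m,k)$
implies type $(m',k)$ for $m\le m'\le D$.

\begin{definition}
Let $0<m<D$. An \emph{$m$--chart} is a finite embedded graph $c$,
possibly with circle components, and an $m$--label on $S\setminus c$,
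such that
\begin{itemize}
\item punctures on $c$ are vertices of valence one, and all other
vertices have valence at least three;
\item the labels on the two sides of each edge or circle differ.
\end{itemize}
The components of $S\setminus c$ are the \emph{faces}.
\end{definition}

A chart is never empty. Over an edge, $\beta$ lies in both adjacent
labels, and their intersection has at most $m-1$ sheets. So
\emph{every edge of an $m$--chart has an $(m-1)$--label}.

Charts are grown from \emph{seeds}. These are finitely many disjoint
connected open sets with piecewise smooth frontier, with at most one
frontier arc ending at each puncture.

\begin{lemma}\label{Lem:Grow}
Let $0<m<D$. Suppose that each seed has an $m$--label and that some
seed meets $b$. Then these labels extend to an $m$--chart that misses
the seeds and has a seed in every face.
\end{lemma}

\begin{proof}
Take a cell decomposition whose one-skeleton contains the frontiers of
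the seeds, in which the punctures have valence one, and in which $b$
meets each two-cell in at most one arc. Travel once around $b$,
starting in a seed. On entering an unlabelled cell, give it the label
carried across from the cell just left. This contains $\beta$ over the
new cell. The remaining cells miss $b$. Label them one at a time, each
across one edge from a cell already labelled.

Erase every edge across which the labels agree. An unpunctured vertex
cannot retain exactly one edge, since the cover is trivial near it.
Discard isolated vertices and suppress those of valence two.
\end{proof}

Suppose that a strand $x$ of type $(m,k)$ meets $b$. Cut a thin
neighborhood of $x$ along a short transversal at each division point,
and along a slit leading away from each endpoint. This gives at most
$k$ labelled discs. Using them as seeds, we obtain a chart \emph{grown
from $x$}. It has at most $k$ faces, all meeting $x$. It meets $x$ only
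at division points and endpoints, and so in at most $k+1$ edges or
circles.

\subsection*{Short strands}

Let $e=e(c)$ be the number of edges of a chart $c$ minus the number of
its unpunctured vertices, ignoring circles. The valence conditions
show that $c$ has at most $2e$ vertices. Also
\begin{equation}\label{Eqn:Euler}
e(c)=N+\chi(S\setminus c).
\end{equation}

As in Aougab's proof of uniform hyperbolicity~\cite{Aougab}, our
uniformity comes from short cycles in graphs. Alon, Hoory and
Linial~\cite{AHL} prove that a graph of average degree at least
$\delta\ge2$ and girth at least $2t$ has at least
$2\sum_{i=0}^{t-1}(\delta-1)^i$ vertices. Summing the series gives the
following form, in which the \emph{excess} is the number of edges
minus the number of vertices.

\begin{theorem}[\cite{AHL}]\label{Thm:Moore}
Suppose that a graph has at most $v$ vertices and excess at least
$r\ge1$. If $t\ge2$ and $(1+2r/v)^t>r+1$, then it has a cycle with at
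most $2t-1$ edges. \qed
\end{theorem}

\begin{lemma}\label{Lem:Short}
Suppose that deleting at most $j$ edges or circles from an $m$--chart
$c$ leaves a graph $c_0$ with connected complement. Put $r=e-j-1$. If
$r\ge1$ and $(1+r/e)^t>r+1$, then $c_0$ contains a strand of type
$(m-1,2t-1)$.
\end{lemma}

\begin{proof}
Identify all punctures of $c_0$ to one vertex. The quotient has at
most $2e$ vertices and excess at least $r$. The cycle given by
Theorem~\ref{Thm:Moore} comes from an arc joining distinct punctures
or from an embedded cycle of $c_0$. The latter does not separate, so
it is a curve.
\end{proof}

We now fix an odd number $K=2t-1$. If $N\le42$ take $K=11$. If
$N\ge43$ choose $K\ge13$ with
\begin{equation}\label{Eqn:K}
3K+4\le N\le4K+10.
\end{equation}
In both cases $t\ge6$ and $1.9^t>N+1$.

\begin{lemma}\label{Lem:OneFace}
An $m$--chart with one face contains a strand of type $(m-1,K)$.
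Consequently, if $0<m<D$, an $m$--labelled curve that meets $b$ is
disjoint from a strand of type $(m-1,K)$.
\end{lemma}

\begin{proof}
A circle component will do, so assume there is none. Then
$1\le e\le N+1$ by~\eqref{Eqn:Euler}. If $e=1$ there are at most two
vertices, and there is a strand with at most two edges. Otherwise
apply Lemma~\ref{Lem:Short} with $j=0$. We need $(2-1/e)^t>e$. For
$e\le10$ this follows from $1.5^6>10$, and for $e\ge10$ from
$1.9^t>N+1$. For the last statement use an annular neighborhood of the
curve as the only seed.
\end{proof}

\section{An estimate of distance}

For $0\le m<D$, let $\lambda_m$ be the supremum of $d_S(y,b)$ over the
$m$--labelled curves $y$, or zero if there are none. Let $\sigma_m$ be
the supremum over strands of type $(m,K)$. A set with a $0$--label
misses $b$. This and Lemma~\ref{Lem:OneFace} give
\begin{equation}\label{Eqn:Start}
\lambda_0\le1,\qquad \sigma_0\le1,\qquad
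\lambda_m\le\sigma_{m-1}+1\quad(m\ge1).
\end{equation}

\subsection*{Large surfaces}

\begin{lemma}\label{Lem:Large}
If $N\ge43$ and $0<m<D$, then
$\sigma_m\le\max\{\lambda_m,\sigma_{m-1}\}+1$.
\end{lemma}

\begin{proof}
Let $x$ have type $(m,K)$. We may assume that it meets $b$. Grow a
chart $c$ from $x$. Any curve in $S\setminus(c\cup x)$ is
$m$--labelled and disjoint from $x$, so we may assume that there is no
such curve.

Let $U$ be a component of $S\setminus(c\cup x)$. An unpunctured disc
with boundary in $U$ misses $x$. It also misses $c$; otherwise it
would contain a cycle of $c$, and so a whole face, whereas every face
meets $x$. Thus $U$ is $\pi_1$--injective. As it contains no curve, it
is a disc or an annulus. Since $x\setminus c$ has at most $K$
components, we find $\chi(S\setminus c)\ge-K$. There are at most $K$
faces, so $\chi(S\setminus c)\le K$. By~\eqref{Eqn:Euler}
and~\eqref{Eqn:K}, the ratio $u=e/(K+2)$ lies in $[2,5]$.

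Delete from $c$ the edges and circles meeting $x$. What remains misses
$x$ and has connected complement. Lemma~\ref{Lem:Short}, with $j=K+1$,
finds a strand of type $(m-1,K)$ in it, provided that
\[ (2-1/u)^t>(2t+1)(u-1)+1. \]
For $t=7$ the left side is concave on $[2,5]$, and the inequality
holds at both ends: $1.5^7>16$ and $1.8^7>61$. Raising $t$ by one
multiplies the left side by at least $3/2$ and the right side by at
most $17/15$. So it holds for all $t\ge7$.
\end{proof}

\subsection*{Small surfaces}

Here we first reduce the number of pieces to one.

\begin{lemma}\label{Lem:OnePiece}
If $x$ has type $(m,k)$, then some strand $y$ of type $(m,1)$ has
$i(x,y)\le4k$.
\end{lemma}

\begin{proof}
Pushing $x$ across an innermost bigon with $b$ preserves its type: if
the old side of the bigon contains division points, place one on the
new side. So assume there are no bigons. If $|x\cap b|\le2k$, let $y$
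be a parallel copy of $b$.

Otherwise, let $\kappa$ be a minimal subarc of $b$ that meets some
piece $J$ three times. It meets each other piece at most twice. Let
$\Delta$ be a thin disc around the subarc of $J$ spanned by the three
points. It has an $m$--label. Attach two thin bands to $\Delta$ along
$\kappa$ to form a surface $U$.

We claim that the image of $\pi_1(U)$ is neither trivial nor cyclic
and peripheral. Lift $\kappa$ to a line $\tilde b$ over $b$ in the
upper half-plane. The lifts of $x$ through the three points are
distinct, and the middle one separates the other two. If the claim
fails, we may suppose that they differ by powers of $z\mapsto z+1$.
Among disjoint translates of a geodesic, one can separate two others
only if all are vertical. Then the endpoints of $\tilde b$ are more
than one apart. So $\tilde b$ crosses its own translate, which is
impossible since $b$ is simple.

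If $U$ is a one-holed torus, let $y$ run along one band, beside $b$,
and close up in $\Delta$. Otherwise $U$ is a pair of pants. Two of its
boundary components, $y_1$ and $y_2$, run over one band each, and the
third, $y_3$, runs over both. Each of these loops meets $b$ only in
$\Delta$ and meets $x$ at most $2k$ times. If $y_1$ or $y_2$ is a
curve, take it as $y$.

If neither is, then by the claim each bounds a once-punctured disc
outside $U$. The arcs of $b$ in these discs end on $\bdy\Delta$. So
each puncture can be joined to $\Delta$, within its disc, by an arc
missing $b$. Connect these two arcs through $\Delta$. The result is a
strand $y$ of type $(m,1)$ that stands for $y_3$.

In every case, replacing $x$ by the curve it stands for at most
doubles the number of crossings.
\end{proof}

\begin{lemma}\label{Lem:Small}
If $N\le42$ and $0<m<D$, then $\sigma_m\le\sigma_{m-1}+14$.
\end{lemma}

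\begin{proof}
Let $x$ have type $(m,11)$ and take $y$ from
Lemma~\ref{Lem:OnePiece}. Intersecting curves satisfy
$d_S\le2+2\log_2i$; see~\cite[Lemma~2.1]{Hempel}
and~\cite[Lemma~1.21]{Notes}. As $i(x,y)\le44$ we get $d_S(x,y)\le12$.
We may assume that $y$ meets $b$. A chart grown from $y$ has one face,
so it contains a strand $x'$ of type $(m-1,11)$. If $x'$ meets $y$,
then they cross once or they share only endpoints. A regular
neighborhood of their union is then a one-holed torus or a four-holed
sphere, counting punctures as holes. Since $S$ is non-sporadic,
$d_S(y,x')\le2$.
\end{proof}

Induction, using~\eqref{Eqn:Start} and Lemmas~\ref{Lem:Large}
and~\ref{Lem:Small}, gives our estimate.

\begin{proposition}\label{Prop:Estimate}
Let $0<m<D$. Then $\lambda_m\le14m$. If $N\ge43$, then
$\lambda_m\le2m$. \qed
\end{proposition}

\section{Closed surfaces}

In this section $S$ is closed and its genus exceeds a large absolute
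constant. We show that two sheets can be discarded in three steps.

Suppose that a loop in a face of a chart bounds a disc. We may erase
the part of the chart inside and extend the label across the disc. The
extension contains $\beta$, since each arc of $b$ in the disc reaches
the boundary. Repeating this makes the chart \emph{reduced}: all its
faces are $\pi_1$--injective. Each component of a reduced chart
contains an essential embedded cycle. In particular, every chart
contains a curve.

\begin{lemma}\label{Lem:Closed}
Let $2\le m<D$, and let $y$ be an $m$--labelled curve with
$d_S(y,b)\ge5$. Then there is a curve of type $(m-2,K)$ within
distance two of $y$, or an $(m-2)$--labelled curve within distance
three of $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:OneFace} we may assume:
\begin{itemize}
\item[$(*)$] no curve within distance one of $y$ is $m'$--labelled
with $m'<m$.
\end{itemize}
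Among the $m$--charts that have one face and miss a curve isotopic to
$y$, choose $c$ with $r=e(c)$ least. Call its label $B$. Pulling
vertices apart, and erasing any new edges with agreeing labels, we may
make $c$ trivalent. By $(*)$ it has no circles. So it has $2r$
vertices and $3r$ edges. Let $Y$ be a thin regular neighborhood of
$c$. Every curve in $Y$ is within distance one of $y$.

Cut $Y\setminus c$ into $6r$ discs, one for each side of each edge.
Give each disc an $(m-1)$--label that lies in $B$ and contains the
intersection of the two labels along that edge. Grow an $(m-1)$--chart
from these seeds and reduce it. Call the result $c'$, and its label
$E$. We have $E\subset B$ off $c\cup c'$. Indeed, growth never carries
a label across $c$, and reduction preserves the inclusion because
$S\setminus c$ is connected and lies in no disc. Note that $c\cap c'$
consists of vertices and edges of $c$.

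Let $Y'$ be the union of a regular neighborhood of $c'$ with the
$f\le6r$ faces that are discs. Its boundary is essential. Put
$r'=-\chi(Y')=e(c')-f$, so that $r'\le N$.

Suppose for now that $Y'\ne S$. Consider subsurfaces $Z\subset Y'$
with essential boundary, equipped with an $(m-1)$--system $E$ over the
closure of the complement. Call $Z$ \emph{admissible} if $E\subset B$
over $\bdy Z\cap\bdy Y$ and $\beta\subset E$ over $\bdy Z\cap b$,
after isotoping $\bdy Z$, $\bdy Y$ and $b$ into pairwise minimal
position. It suffices to check these inclusions in any transverse
position, since the crossings that survive come from linked lines in
the universal cover. Thus $Y'$ is admissible. For the same reason, and
because $b$ crosses $\bdy Y$, the system $B$ is still a label on
$S\setminus Y$ after the isotopy. Likewise $E$ is a label whenever $b$
crosses $\bdy Z$.

An admissible subsurface is non-empty. Choose one, $Z$, with
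$s=-\chi(Z)$ least, and then with fewest components. So $s\le r'$.

\begin{claim}\label{Cl:Hex}
No component of $Y\cap Z$ is a rectangle. Over a hexagonal component,
the values of $E$ on the three sides in $\bdy Z$ meet pairwise in one
and the same $(m-2)$--system $F$.
\end{claim}

Let $\kappa$ be an arc of $\bdy Z\cap Y$, and let $B_1,B_2$ be the
values of $B$ at its ends. Both contain $E$. If $B_1=B_2$, then $B$
extends to a label on the union of $S\setminus Y$ and a neighborhood
of $\kappa$. This seed grows to a one-faced chart inside $Y$ cut along
$\kappa$. The cut surface has no disc components, so the new chart has
$e\le r-1$, contrary to the choice of $c$. Hence $B_1\ne B_2$ and
$E=B_1\cap B_2$.

Suppose that $E$ takes a single value on the sides of a rectangular or
hexagonal component. An arc of $b$ in this component ends on $\bdy Z$
or joins two different sides in $\bdy Y$. Either way $\beta\subset E$
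over the arc, by the previous paragraph. Cut $Z$ along an arc in the
component parallel to a side in $\bdy Y$, discard any resulting disc,
and extend $E$. This gives a smaller admissible subsurface, a
contradiction.

In a rectangle both values of $E$ would be $B_1\cap B_2$, so there are
no rectangles. In a hexagon the values are the sets $B_i\cap B_j$, and
they are not all equal. Any two meet in $F=B_1\cap B_2\cap B_3$, so
$|F|\le m-2$. Any two lie in a common $B_i$, so $|F|\ge m-2$. This
proves the claim.

\begin{claim}\label{Cl:Ratio}
We have $r\le4r'$, and hence $e(c')\le25r'$.
\end{claim}

For a surface $U$ with $q$ corners put $\iota(U)=q/4-\chi(U)$. This is
additive, and it is non-negative on the regions cut out by
$\bdy Y\cup\bdy Z$. Let $C=|\bdy Y\cap\bdy Z|$. By
Claim~\ref{Cl:Hex}, each component of $Y\cap Z$ has $\iota\ge q/12$.
Thus $C/12\le\iota(Y\cap Z)\le s$.

If $Y\setminus Z$ contained a curve, then $\bdy Z$ would be within
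distance two of $y$ and so would cross $b$. That curve would be
$(m-1)$--labelled, contrary to $(*)$. Hence $Y\setminus Z$ consists of
discs, and
\[ r=\iota(Y\cap Z)+\iota(Y\setminus Z)\le s+C/4\le4s\le4r'. \]
The claim also holds when $Y'=S$, since then $r\le N=r'$. We now drop
the assumption $Y'\ne S$ and fix a large absolute constant $R$.

\smallskip\noindent\emph{The case $r'\ge R$.}
By Theorem~\ref{Thm:Moore}, $c$ has a cycle with $k=O(\log r')$ edges.
A parallel curve $x\subset Y$ crosses $c'$ at most $3k$ times. Delete
the edges and circles of $c'$ that it crosses. While some cycle bounds
a disc, delete one of its edges. This happens at most $f$ times, since
each deletion lowers the number of faces that lie in discs. The
remaining graph has at most $50r'$ vertices and excess at least
$r'-3k\ge r'/2$. By Theorem~\ref{Thm:Moore} it has a cycle with
$O(\log N)$ edges. This is a curve disjoint from $x$.
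By~\eqref{Eqn:K} it has type $(m-2,K)$ once the genus is large.

\smallskip\noindent\emph{The case $r'<R$.}
A component of $c'$ that misses $c$ contains a curve of type
$(m-2,50R)$ within distance two of $y$. So assume there is no such
component. Then $c\cup c'$ has boundedly many vertices and edges. Let
$G$ be its regular neighborhood together with all complementary discs.
There are finitely many possibilities for $(G,c,c')$ up to
homeomorphism, independently of $S$. For large genus $G\ne S$. Thus
$Z$ is defined, and every curve in $Y'$ is within distance three of
$y$, by way of $Y$ and $\bdy G$.

Suppose that some curve in $Y$ and some curve in $Y'$ have
intersection number zero. This can be decided in $G$. By finiteness,
the second curve can be chosen to run along boundedly many edges of
$c'$. For large genus it has type $(m-2,K)$, and we are done.

So suppose there is no such pair. Then $Y\cap Z$ consists of discs;
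let $V$ be their number. The surface $Y$ retracts to a bipartite
graph. Its black vertices are the components of $Y\cap Z$ and have
valence at least three. Its white vertices are the components of
$Y\setminus Z$ and have valence at least two. Let a shortest cycle
have $k$ black vertices. Balls of radius $k-1$ are trees. Counting
their black vertices bounds $V$ below by the Moore bound
$1,2,4,6,10,\dots$ for trivalent graphs of girth $k=1,2,3,4,5,\dots$.
In particular $V\ge2k-2$.

This cycle gives a curve in $Y$ that meets $Z$ in $k$ arcs. These arcs
must cut $Z$ into discs. Hence
\[ V/2\le\iota(Y\cap Z)+\iota(Z\setminus Y)=s\le k-1\le V/2. \]
So $Y\cap Z$ consists of hexagons and $Z\setminus Y$ of rectangles.
Over each rectangle, intersect the values of $E$ on its two sides in
$\bdy Z$. The result agrees with the system $F$ of the hexagon at
either end. Thus $F$ extends to an $(m-2)$--system over $Z$, contained
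in $E$ along $\bdy Z$.

Since $d_S(y,b)\ge5$, the curve $b$ crosses $\bdy Z$, so $E$ is a
label. Grow an $(m-1)$--chart from the components of $S\setminus Z$.
All the labels produced inside $Z$ contain $F$. So the two labels
along any edge or circle meet exactly in $F$, and $F$ is a label on
this chart. Any curve in the chart is $(m-2)$--labelled and within
distance three of $y$.
\end{proof}

\begin{proposition}\label{Prop:Closed}
There is an absolute constant $g_0$ so that, if $S$ is closed of genus
at least $g_0$ and $0\le m<D$, then $\lambda_m\le3m/2+1$.
\end{proposition}

\begin{proof}
For $m\ge2$, Lemma~\ref{Lem:Closed} gives
$\lambda_m\le\max\{4,\sigma_{m-2}+2,\lambda_{m-2}+3\}$. Together
with~\eqref{Eqn:Start} and Lemma~\ref{Lem:Large}, this proves
$\lambda_m\le3m/2+1$ and $\sigma_m\le3m/2+2$ by simultaneous
induction.
\end{proof}

\section{The quasi-isometric embedding}\label{Sec:QI}

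\begin{proof}[Proof of Theorem~\ref{Thm:Degree}]
The lower bound is Proposition~\ref{Prop:Unfold}. For the upper
bounds, take a cover $P$ of $S^\circ$ of degree $D$ with disjoint
lifts $\alpha$ and $\beta$. Then $P^{-1}(a)\setminus\alpha$ is an
$m$--label on $a$ with $m\le D-1$, and $m>0$ because $a$ meets $b$.
Apply Propositions~\ref{Prop:Estimate} and~\ref{Prop:Closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cover}]
As $\dd n\ge2$, we may assume that $a$ and $b$ intersect. By
Theorem~\ref{Thm:Degree} it suffices to show that
\[ \deg(a,b)\le\dd n. \]
Put $a$ and $b$ in minimal position in $S^\circ$.
Proposition~\ref{Prop:Unfold} gives a connected cover
$\Sigma'\to\Sigma^\circ$ of degree at most $n$ with lifts
$\alpha',\beta'$ of $\alpha,\beta$ such that $i(\alpha',\beta')=0$.
After filling in punctures, the composition with $P$ is a branched
cover. Each point over a puncture of $S^\circ$ is a puncture of
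$\Sigma'$ or a ramification point.

If $\alpha'$ met $\beta'$, the full preimages of $a$ and $b$ would
form an innermost unpunctured bigon. This covers a complementary
region of $a\cup b$. That region has an even number of corners, so the
degree is one. It is then an unpunctured bigon, contrary to minimal
position. Hence $\alpha'$ and $\beta'$ are disjoint. Deleting all
points over the punctures leaves the required cover of $S^\circ$.
\end{proof}

\section{Examples}

We use the standard method of prescribing vertices of a geodesic by
large subsurface projections. Write $d_Y$ for projection distance in a
subsurface $Y$. Two results of Masur and Minsky are needed. First, a
pseudo-Anosov map of $Y$ has positive stable translation length on
$\calC(Y)$~\cite{MM1}. Second, if $Y$ is proper and $d_Y(a,b)$ exceeds
a constant depending only on $S$, then every geodesic from $a$ to $b$
has a vertex missing $Y$~\cite[Theorem~3.1]{MM2}.

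Write $T(w)$ for a regular neighborhood of a graph $w$. Let
$w_0,\dots,w_{L+1}$ be connected graphs, with $w_0$ and $w_{L+1}$
strands. Assume that each $T(w_i)$ is bounded by curves, and that its
complement is connected and supports a pseudo-Anosov map. Assume also
that no curve is isotopic into both $T(w_i)$ and $T(w_{i+1})$.

\begin{lemma}\label{Lem:Force}
There are graphs $c_0,\dots,c_{L+1}$, and homeomorphisms
$h_0,\dots,h_L$ acting trivially on the punctures and on
$H^1(S;\mathbb Z/\dd)$, with $(c_i,c_{i+1})=h_i(w_i,w_{i+1})$ and such
that:
\begin{enumerate}
\item if $|j-j'|\ge2$, every curve in $T(c_j)$ intersects every curve
in $T(c_{j'})$;
\item every geodesic from $c_0$ to $c_{L+1}$ has a vertex $v_i$ in
each $T(c_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_i$ be the identity on $T(w_i)$ and pseudo-Anosov on the
complement. Pass to a power acting trivially on the punctures and on
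cohomology mod $\dd$. Put $h_0=\mathrm{id}$ and
$h_i=h_{i-1}\phi_i^M$. This determines the $c_i$. Let $T_i=T(c_i)$ and
let $Y_i$ be its complement. As $M\to\infty$ we have
$d_{Y_i}(\bdy T_{i-1},\bdy T_{i+1})\to\infty$, while the intersection
number of $\bdy T_l$ and $\bdy T_{l+1}$ stays fixed for every $l$.

Suppose that $j<i<j'$, and that all curves in $T_l$ cut $Y_i$ whenever
$j\le l\le j'$ and $l\ne i$. Curves with bounded intersection number
have projections a bounded distance apart. So $d_{Y_i}(v,v')$ is large
for all curves $v\subset T_j$ and $v'\subset T_{j'}$. In particular
$v$ and $v'$ intersect, and so $v$ cuts $Y_{j'}$ and $v'$ cuts $Y_j$.
Induction on $j'-j$ proves (1) for large $M$. Taking $j=0$ and
$j'=L+1$ proves (2).
\end{proof}

Below, $a$ and $b$ are the curves that $c_0$ and $c_{L+1}$ stand for.
The vertices $v_1,\dots,v_L$ are distinct and lie in the interior of
the geodesic.

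\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}(1)]
Choose punctures $z_1,\dots,z_4$. Let $x,x'$ be arcs from $z_1$ to
$z_2$ that cobound a disc containing just the puncture $z_3$. Let $u$
join $z_1$ to $z_3$ inside this disc, and let $u'$ join $z_2$ to $z_4$
outside it. Algebraic intersection with $x$, or equally with $x'$,
defines a cyclic cover $\Sigma$ of degree $\dd$.

Put $L=\dd n-1$ and let $1\le i\le L$. If $\dd$ does not divide $i$,
let $w_i$ be $x$ or $x'$ according to the parity of $i$. If $i=j\dd$,
let $w_i$ be $u$ or $u'$ according to the parity of $j$. Let $w_0$ and
$w_{L+1}$ be arcs from $z_3$ to $z_4$ missing $w_1$ and $w_L$
respectively. Apply Lemma~\ref{Lem:Force}. For $1\le i<L$ the arcs
$c_i$ and $c_{i+1}$ are not isotopic and share an endpoint, so their
curves intersect. Thus no two of $v_1,\dots,v_L$ are adjacent, and
$d_S(a,b)\ge2L=2\dd n-2$.

If $\dd$ does not divide $i$, the preimage of $c_i$ cuts $\Sigma$ into
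$\dd$ cyclically ordered sheets. If $\dd$ does not divide $i+1$
either, the preimage of $c_i\cup c_{i+1}$ cuts $\Sigma$ into a cycle
of $2\dd$ regions. The sheets for $c_i$ and for $c_{i+1}$ are the two
ways of pairing neighboring regions. Hence $k$ consecutive closed
sheets for $c_i$ lie in $k+1$ consecutive closed sheets for $c_{i+1}$.

Now replace $c_0$ and $c_{n\dd}$ by $a$ and $b$. A lift $\gamma_j$ of
$c_{j\dd}$ lies in one sheet for $c_{j\dd+1}$, and so in $\dd-1$
closed sheets for $c_{j\dd+\dd-1}$. Choose a lift $\gamma_{j+1}$ of
$c_{(j+1)\dd}$ in the remaining open sheet. Since $u$ and $u'$ have no
common endpoint, $\gamma_j$ and $\gamma_{j+1}$ are disjoint strands.
So $\alpha=\gamma_0$ and $\beta=\gamma_n$ satisfy
$d_\Sigma(\alpha,\beta)\le n$. Theorem~\ref{Thm:Cover} forces equality
in both estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}(2)]
Let $\theta$ and $\theta'$ be theta graphs on the same two vertices,
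with edges $e_i$ and $e'_i$ for $i\in\mathbb Z/3$. Make their union a
ribbon graph in which the edges of $\theta$ and $\theta'$ alternate.
Place $e_i$ opposite $e'_i$ at the first vertex and opposite
$e'_{i+1}$ at the second. Embed two copies of this ribbon graph and a
curve $w$ disjointly in $S$, with connected complement of positive
genus.

In either copy, every curve in $T(\theta)$ intersects every curve in
$T(\theta')$. To see this, represent the two curves by reduced edge
paths. Each passage through a vertex omits one edge of its theta
graph. Passages of the two curves cross, essentially, unless the
omitted edges are opposite. If there is no crossing at the first
vertex, then for some $i$ the curves never use $e_i$ and $e'_i$. They
then cross at the second vertex.

Put $L=\dd-1$ and $w_0=w_{L+1}=w$. Let $(w_{2j-1},w_{2j})$ be
$(\theta,\theta')$, alternating between the two copies. If $L$ is odd,
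replace the unpaired graph $w_L$ by one of its cycles. Apply
Lemma~\ref{Lem:Force}. Among $v_1,\dots,v_L$ only the pairs
$v_{2j},v_{2j+1}$ can be adjacent. Therefore
\[ d_S(a,b)\ge2L-\lfloor(L-1)/2\rfloor=\lfloor(3\dd-1)/2\rfloor. \]

Glue $\dd$ copies of $S$ along $c_1,\dots,c_L$ as in
Proposition~\ref{Prop:Unfold}. The monodromy about a common vertex of
$c_i$ and $c_{i+1}$ is $\big((i,i+1)(i+1,i+2)\big)^3=1$. So the result
is an unbranched cover. As before it is connected, and $a$ and $b$
have disjoint lifts. Theorem~\ref{Thm:Cover} gives equality.
\end{proof}

\section{An application to mapping class groups}

Write $\tau(\phi)=\lim_k d(a,\phi^ka)/k$ for the stable translation
length of a mapping class on the curve complex.

\begin{corollary}
Suppose that a mapping class $\phi$ of $S$ lifts to $\tilde\phi$ on an
orbifold cover of degree $\dd$. Then
\[ \tau(\tilde\phi)\le\tau(\phi)\le C\dd\,\tau(\tilde\phi), \]
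where $C=14$ in general, $C=2$ if $N\ge43$, and $C=3/2$ if $S$ is a
closed surface of genus at least $g_0$.
\end{corollary}

\begin{proof}
If $\alpha$ is a lift of $a$, then $\tilde\phi^k\alpha$ is a lift of
$\phi^ka$. If $\phi^ka=a$ for some $k>0$, both lengths vanish.
Otherwise apply Theorem~\ref{Thm:Cover}, divide by $k$ and take the
limit.
\end{proof}

\end{document}
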